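\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dto}{\rightsquigarrow}

\title[SBE with Neumann and Robin boundary conditions]{Stochastic Burgers with Neumann and Robin boundary conditions: non-existence and emergence of a Dirichlet condition}
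\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider systems of stochastic Burgers equations (SBE) on an interval or a finite metric graph, with general Dirichlet, Neumann, Robin or Kirchhoff type boundary conditions. We prove that a solution with white noise marginals exists if and only if a cubic \emph{boundary flux} vanishes on the allowed boundary values. In that case the energy solution is unique in law. In particular, the scalar SBE has no such solution with Neumann or Robin conditions, whatever boundary drift is used to renormalise it. The Neumann problem had previously been solved only with hyperviscosity. We also identify the limit of spectral and lattice approximations which preserve white noise, for all these boundary conditions. The nonlinearity acts at the boundary as a \emph{heat bath} of strength $\log N$, where $N$ is the resolution, so that Neumann approximations converge to the \emph{Dirichlet} solution. A boundary coupling of order $(\log N)^{-1/2}$ is critical and produces an explicit Robin term.
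\end{abstract}

\maketitle

\section{Introduction}

The Kardar--Parisi--Zhang (KPZ) equation \cite{KPZ86} is the standard continuum model of a randomly growing one-dimensional interface. The slope $u$ of the interface solves the stochastic Burgers equation (SBE)
\begin{equation}\label{eq:sbe}
\partial_t u=\partial_x^2u+b\,\partial_x(u^2)+\sqrt2\,\partial_x\xi ,
\end{equation}
where $b\in\R$ and $\xi$ is a space-time white noise. On the circle and on the line, spatial white noise is invariant for \eqref{eq:sbe}. The corresponding stationary solution is the limit of the equilibrium fluctuations of many weakly asymmetric particle systems.

\medskip
Since $u$ is only a distribution, its square needs an interpretation. Two kinds of theory provide one.
\begin{itemize}
\item[1.] Regularity structures \cite{H14} and paracontrolled distributions \cite{GIP15} construct the solution pathwise from an enhanced noise.
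\item[2.] Energy solutions \cite{GJ14,GJ13} are defined by a martingale problem and rely on the invariance of white noise. Their uniqueness was proved in \cite{GP18} through the Cole--Hopf transform, and in \cite{GP20,GPP24} through the generator.
\end{itemize}

\medskip
On domains with a boundary, the case which is well understood is the Dirichlet condition for $u$, that is, the Neumann condition for the KPZ height; see \cite{CS18,GH19,Y26}. Stationary energy solutions with this condition were derived from particle systems on an interval in \cite{GPS20}, and on the line with a heat bath at one point in \cite{BDGS25}.

For $b=0$ there are many more possibilities. White noise is also invariant under Neumann and Robin conditions for $u$, which arise from slow bonds and slow reservoirs. It has remained unclear whether these conditions can coexist with the nonlinearity. For the weakly asymmetric exclusion process with a slow bond, \cite{FGS16} obtains the SBE in one range of parameters and Robin or Neumann conditions in another, but never both together. The closest result is due to Gr\"afner, Perkowski and Popat \cite[Example 4.4]{GPP24}. With $\Delta$ the Neumann Laplacian on $(0,1)$, they consider
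\begin{equation}\label{eq:gpp}
\partial_tu=-(1-\Delta)^{\theta}u+\partial_x(u^2)-\tfrac23u^2(\delta_1-\delta_0)+\sqrt{2(1-\Delta)^\theta}\,\xi ,
\end{equation}
where the boundary term is needed for the formal invariance of white noise. They prove well-posedness in the hyperviscous case $\theta>1$ and explicitly exclude the viscous case $\theta=1$.

\medskip
In this paper we settle the stationary problem in the viscous case. We do so for $\R^d$-valued equations on $[0,1]$ whose boundary values $(u(0),u(1))$ are restricted to a linear subspace $X\subset\R^{2d}$, with a Robin term $R$. This setting contains the equation on any finite metric graph. There are two main results.

The first is a classification which involves no approximation scheme. A solution with white noise marginals exists if and only if a cubic form, equal to $b\,(u(1)^3-u(0)^3)$ in the scalar case, vanishes on $X$. For \eqref{eq:sbe} with $b\neq0$ this leaves only the Dirichlet and the periodic choice of $X$.

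The second describes what approximations do when the cubic form does not vanish. At resolution $N$, the time integral of the boundary term in \eqref{eq:gpp} along the linear dynamics has variance of order $\log N$. We show that this noise comes with a friction of the same order. Together they form a heat bath, which imposes a Dirichlet condition in the limit. If the boundary term is multiplied by $(\log N)^{-1/2}$, a finite Robin term remains, and we compute it. A passage from Neumann to Dirichlet conditions was found for the $\Phi^4_3$ equation by Gerencs\'er and Hairer \cite{GH22}. There it comes from a divergent constant and can be undone by a counterterm. Here it comes from a divergent variance, and by the first result no boundary drift can undo it while keeping white noise invariant.

\medskip
Several tools are taken from earlier work. We use the forward-backward martingale estimate of \cite{GJ13} and the chaos decomposition of the generator from \cite{GP20,GPP24}. The uniqueness proof is the argument for graded generators of \cite[Chapter 2]{KLO12}, combined with duality as in \cite{GP20,GPP24}. As in \cite{BGJS22,BDGS25}, the Dirichlet condition is recognised from the vanishing of a time-integrated boundary value. In those papers this follows from the Dirichlet form of a reservoir. Here it has to be extracted from the antisymmetric part of the generator. We do this with a second-chaos corrector, of the kind used for bulk nonlinearities in dimension two in \cite{LQSY04,CGT24}.

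\medskip
\textbf{Outline of the paper.} Section \ref{sec:model} contains the definitions and the results. Section \ref{sec:limit} identifies the limit points of the approximations and proves tightness. Uniqueness is proved in Section \ref{sec:unique} and the classification in Section \ref{sec:class}. The appendices contain the estimates at the boundary, the Gaussian analysis and the construction of the corrector.

\medskip
\textbf{Notation.} We set $H=L^2((0,1);\R^d)$, with norm $\|\cdot\|$, and write $H^1$ for the corresponding Sobolev space. Points of $\R^{2d}$ are written $z=(z_-,z_+)$, and $\tr f=(f(0),f(1))$. The resolution is an integer $N\ge3$. Constants implicit in $\lesssim$ never depend on $N$. Unless we say otherwise, they may depend on a time horizon and on the degree of the polynomials involved. We often use the inequalities
\begin{equation}\label{eq:trace}
\sup_x|f(x)|^2\le\|f\|^2+2\|f\|\,\|f'\|,\qquad
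\int_0^1|k(x,x)|^2dx\le\|k\|^2+2\|k\|\,\|\partial_1k\| ,
\end{equation}
valid for Hilbert space valued functions on $(0,1)$ and $(0,1)^2$, with $L^2$ norms. The second follows by applying the first to $k(\cdot,y)$ and integrating in $y$.

\section{The model and main results}\label{sec:model}

\subsection{Description of the model}

The bulk data are a symmetric positive definite $d\times d$ matrix $a$, a constant $c\ge0$ and a symmetric trilinear form $\Gamma$ on $\R^d$. The bulk drift is $a\partial_x^2u-cu+\partial_x\Gamma(u,u,\cdot)$. The constant $c$ is included only to cover \eqref{eq:gpp}. The boundary data are a subspace $X\subset\R^{2d}$ and a nonnegative symmetric bilinear form $R$ on $X$. We put
\[
V_X=\{f\in H^1:\tr f\in X\},\qquad
\fa(f,g)=\int_0^1(f'\cdot ag'+c\,f\cdot g)\,dx+R(\tr f,\tr g),
\]
and $\fa(f)=\fa(f,f)$. The noise will have covariance $2\fa$. Thus $X=\{0\}$ is the Dirichlet condition and $X=\{z_-=z_+\}$ with $R=0$ is the periodic one. The space $X=\R^{2d}$ gives the Neumann condition if $R=0$ and a Robin condition otherwise.

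For $f\in H^1$ we have $\int_0^1\Gamma(f,f,f')dx=\frac13\Gamma^\partial(\tr f)$, where
\[
\Gamma^\partial(z):=\Gamma(z_+,z_+,z_+)-\Gamma(z_-,z_-,z_-).
\]
We say that $X$ is \emph{balanced} if $\Gamma^\partial$ vanishes on $X$.

\medskip
When $X$ is not balanced, a boundary term is needed to preserve white noise. We fix a trilinear form $\beta$ on $X$, symmetric in its first two arguments, couplings $\varepsilon_N\in(0,1]$, and symmetric trilinear forms $\Gamma_N\to\Gamma$ such that
\begin{equation}\label{eq:compat}
\varepsilon_N\,\beta(z,z,z)=\tfrac13\Gamma_N^\partial(z),\qquad z\in X .
\end{equation}
The main case is $\varepsilon_N=1$, $\Gamma_N=\Gamma$. One can then always take for $\beta$ the polarisation of $\frac13\Gamma^\partial$. By \eqref{eq:compat}, the form
\[
b_N(f,g,h)=-\int_0^1\Gamma_N(f,g,h')\,dx+\varepsilon_N\beta(\tr f,\tr g,\tr h)
\]
satisfies $b_N(f,f,f)=0$ on $V_X$.

A \emph{discretisation} consists of finite-dimensional spaces $H_N\subset H$ and linear maps $J_N:H_N\to V_X$, $\pi_N:V_X\to H_N$ such that, uniformly in $g\in H_N$ and $f\in V_X$,
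\begin{align}
\|J_Ng\|_{H^1}&\lesssim N\|g\|,&\|g-J_Ng\|&\lesssim N^{-1}\|J_Ng\|_{H^1},\label{eq:H1}\\
\|J_N\pi_Nf-f\|&\lesssim N^{-1}\|f\|_{H^1},&\fa(J_N\pi_Nf)&\le\fa(f)+CN^{-1}\|f\|_{H^1}^2.\label{eq:H2}
\end{align}
It follows that $\|J_Ng\|\lesssim\|g\|$, that $\|g\|^2+\fa(J_Ng)$ is comparable to $\|J_Ng\|^2_{H^1}$, and, by \eqref{eq:trace}, that
\begin{equation}\label{eq:approx}
\|J_N\pi_Nf\|_{H^1}+N\|\pi_Nf-f\|+N^{1/2}|\tr(J_N\pi_Nf-f)|\lesssim\|f\|_{H^1}.
\end{equation}
Moreover $J_N\pi_Nf\to f$ in $H^1$: the convergence holds weakly, and \eqref{eq:H2} gives convergence of the norm $(\|\cdot\|^2+\fa)^{1/2}$. We have two examples in mind.
\begin{itemize}
\item[1.] \emph{Spectral Galerkin.} $H_N$ is spanned by the eigenfunctions of the form $(\fa,V_X)$ with eigenvalue at most $N^2$. The map $J_N$ is the identity and $\pi_N$ is the orthogonal projection. The assumptions follow from the spectral theorem.
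\item[2.] \emph{Lattice.} $H_N$ consists of the step functions with value $g_j$ on $[\frac j{N+1},\frac{j+1}{N+1})$, $0\le j\le N$, such that $(g_0,g_N)\in X$. The function $J_Ng$ is piecewise linear with value $g_j$ at $j/N$, and $(\pi_Nf)_j=f(j/N)$. Since $j/N$ lies in the closure of the $j$-th cell, the assumptions follow from the Poincar\'e and Jensen inequalities on each cell.
\end{itemize}

Let $(e_k)$ be an orthonormal basis of $H_N$ with $\fa(J_Ne_k,J_Ne_l)=\lambda_k\delta_{kl}$, and set $b_{klm}=b_N(J_Ne_k,J_Ne_l,J_Ne_m)$. Polarising $b_N(f,f,f)=0$ gives
\begin{equation}\label{eq:cyclic}
b_{klm}+b_{lmk}+b_{mkl}=0 .
\end{equation}
Our approximation is $u^N_t=\sum_ky_k(t)e_k$, where
\begin{equation}\label{eq:sde}
dy_m=-\lambda_my_m\,dt+\sum_{k,l}b_{klm}(y_ky_l-\delta_{kl})\,dt+\sqrt{2\lambda_m}\,dW_m .
\end{equation}
The $W_m$ are independent Brownian motions and $y(0)$ is an independent standard Gaussian vector. For \eqref{eq:sbe} on the lattice, the values $U_j$ of $u^N$ exchange the nonlinear current $\frac b3(U_j^2+U_jU_{j+1}+U_{j+1}^2)$ across each bond. In the bulk, \eqref{eq:sde} is therefore the Sasamoto--Spohn chain \cite{SS09}.

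\begin{prop}\label{prop:inv}
The solution of \eqref{eq:sde} is global and stationary. Its time reversal solves \eqref{eq:sde} with $b_{klm}$ replaced by $-b_{klm}$.
\end{prop}

\begin{proof}
Let $v(y)$ be the nonlinear drift. By \eqref{eq:cyclic}, both $\operatorname{div}v$ and $y\cdot v$ equal $-\sum_{k,m}b_{kkm}y_m$. As $y\cdot v$ is linear, neither \eqref{eq:sde} nor the flow of $\pm v$ explodes. As $\operatorname{div}v=y\cdot v$, this flow preserves the standard Gaussian measure, and its adjoint is the flow of $-v$. The linear part of \eqref{eq:sde} is reversible for the same measure. Both claims follow by Lie--Trotter splitting, which converges in probability by localisation.
\end{proof}

\subsection{Spaces of test functions}

Let $\cW$ be the Hilbert space of $\R^d$-valued distributions with norm given by $\sum_{k\ge1}k^{-4}|\eta(\sin\pi k\,\cdot)|^2$. Let $\mu$ be the law on $\cW$ of white noise $\eta$ over $H$. We write $\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$ for the scalar product and the norm of $L^2(\mu)$. The Malliavin derivative is $D$, and $F^{(n)}$ is the component of $F$ in the $n$-th Wiener chaos.

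Let $\cP_X$ be the space of polynomials in finitely many variables $\eta(\varphi)$, $\varphi\in V_X$. Let $\cH^1_X\subset L^2(\mu)$ be its closure for the norm
\[
\|F\|_1^2=\|F\|_\mu^2+\E_\mu\|\partial_xDF\|^2 .
\]
Different chaoses are orthogonal for this norm. The dual space $\cH_X^{-1}$, with norm $\|\cdot\|_{-1,X}$, contains $L^2(\mu)$ as a dense subspace. Expanding the chaos kernels in the eigenbasis of the Laplacian with form domain $V_X$ shows that
\begin{equation}\label{eq:char}
\cH^1_X=\Big\{F:\ DF^{(n)}\in L^2(\mu;V_X)\text{ for all }n,\ \ \sum_n\|F^{(n)}\|_1^2<\infty\Big\}.
\end{equation}

For $F,G\in\cH_X^1$, one of which has a finite chaos expansion, we define chaos by chaos
\[
\cE(F,G)=\E_\mu\,\fa(DF,DG),\qquad
\cB(F,G)=-\E_\mu\int_0^1\Gamma\big(D^2_{x,x}G,\partial_xD_xF\big)\,dx .
\]
Here the matrix $D^2_{x,x}G$ fills the first two arguments of $\Gamma$. The form $\cE$ only pairs equal chaoses, and is bounded on each of them. The form $\cB$ only pairs $F^{(n)}$ with $G^{(n+1)}$. For $k=D^2G^{(n+1)}$ we have $\|k\|^2=n(n+1)\|G^{(n+1)}\|_\mu^2$ and $\|\partial_1k\|^2\le n\|G^{(n+1)}\|_1^2$. Hence \eqref{eq:trace} gives
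\begin{equation}\label{eq:graded}
|\cB(F^{(n)},G^{(n+1)})|\le C(n+1)\|F^{(n)}\|_1\|G^{(n+1)}\|_1 ,
\end{equation}
with $C$ independent of $n$. For $F\in\cH^1_X$ with a finite chaos expansion we can thus define $LF\in\cH_X^{-1}$ by
\begin{equation}\label{eq:L}
\langle LF,G\rangle=-\cE(F,G)+\cB(F,G)-\cB(G,F).
\end{equation}
For balanced $X$ this is the expression predicted by It\^o's formula; see \eqref{eq:LN} with $\beta=0$.

\subsection{Stochastic partial differential equations}

We use two notions of solution. The first is deliberately broad, since it serves for the non-existence result.

For $\delta\in(0,\frac12)$, let $\iota^x_\delta$ be $\delta^{-1}$ times the indicator of $(x,x+\delta)$ if $x\le\frac12$, and of $(x-\delta,x)$ otherwise. For $\psi\in H$ set
\[
q_{\delta,\psi}(\eta)=\int_0^1:\!\Gamma\big(\eta(\iota_\delta^x),\eta(\iota^x_\delta),\psi(x)\big)\!:\,dx ,
\]
where the colons mean that the $\mu$-expectation is subtracted.

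\begin{definition}[Weak solutions]\label{def:weak}
An adapted process $u$ with continuous paths in $\cW$ is a stationary weak solution with boundary data $(X,R)$ if the following holds for $t\in[0,1]$.
\begin{itemize}
\item[i)] $u_t$ has law $\mu$.
\item[ii)] There are a constant $C$ and random variables $\cQ_t(\psi)$, $\psi\in C_c^\infty((0,1);\R^d)$, such that
\[
\E\Big[\Big(\cQ_t(\psi)-\int_0^tq_{\delta,\psi}(u_s)\,ds\Big)^2\Big]\le C\,t\,\delta\,\|\psi\|^2,\qquad \delta\in(0,\tfrac12).
\]
\item[iii)] There are random variables $\cA_t(z)$, linear in $z\in X$, with $\E[\cA_t(z)^2]=o(t)$ as $t\to0$, such that for every $\varphi\in V_X$ with $\varphi'\in C^\infty_c((0,1);\R^d)$,
\[
M_t(\varphi)=u_t(\varphi)-u_0(\varphi)-\int_0^tu_s(a\varphi''-c\varphi)\,ds+\cQ_t(\varphi')-\cA_t(\tr\varphi)
\]
has a version which is a continuous martingale, starting from $0$, with quadratic variation $2t\,\fa(\varphi)$.
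\end{itemize}
\end{definition}

\begin{remark}
Condition ii) is the energy estimate of \cite{GJ14}. The boundary drift $\cA$ is left unspecified. It may contain the Robin drift, the boundary term of \eqref{eq:gpp} and any counterterm. The condition $\E[\cA_t(z)^2]=o(t)$ says that it is a drift and not a further noise. Neither the Markov property nor a condition on the reversed process is assumed.
\end{remark}

The second notion is the martingale problem on cylinder functions, as in \cite{GP20}.

\begin{definition}[Energy solutions]\label{def:energy}
Let $X$ be balanced. A process $u$ with paths in $C([0,\infty),\cW)$ is a stationary energy solution of $\mathrm{SBE}(X,R)$ if
\begin{itemize}
\item[i)] $u_t$ has law $\mu$ for every $t\ge0$;
\item[ii)] there is a constant $C$ such that, for $f\in L^2(\mu)$ and $0\le t-s\le1$,
\[
\E\Big[\Big(\int_s^tf(u_{s'})\,ds'\Big)^2\Big]\le C(t-s)\|f\|_{-1,X}^2 ,
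\]
so that $I_t(f)=\int_0^tf(u_s)ds$ extends by continuity to $f\in\cH_X^{-1}$;
\item[iii)] for every $F\in\cP_X$, the process $F(u_t)-F(u_0)-I_t(LF)$ is a martingale in the completed filtration of $u$.
\end{itemize}
\end{definition}

\subsection{Main results}

\begin{theorem}[Classification]\label{thm:class}
A stationary weak solution with boundary data $(X,R)$ exists if and only if $X$ is balanced.
\end{theorem}

\begin{theorem}[Well-posedness]\label{thm:unique}
If $X$ is balanced, then $\mathrm{SBE}(X,R)$ has a stationary energy solution. It is unique in law, and it is a stationary weak solution.
\end{theorem}

To describe the limit of $u^N$, equip $X$ with the scalar product
\[
\langle z,z'\rangle_a=z_-\cdot a^{1/2}z'_-+z_+\cdot a^{1/2}z'_+ ,
\]
and let $(\zeta_i)$ be an orthonormal basis. Define
\[
\fq(z,z')=\sum_{\alpha,\gamma}\beta(\zeta_\alpha,\zeta_\gamma,z)\,\beta(\zeta_\alpha,\zeta_\gamma,z'),\qquad
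Y=\{z\in X:\beta(\cdot,\cdot,z)=0\}.
\]
The form $\fq$ does not depend on the basis, and $Y$ is its null space.

\begin{theorem}[Convergence]\label{thm:conv}
Let $(X,R)$ be arbitrary. Assume \eqref{eq:compat}--\eqref{eq:H2} and $\varepsilon_N^2\log N\to r\in[0,\infty]$. Then $u^N$ converges in law in $C([0,\infty),\cW)$.
\begin{itemize}
\item[(a)] If $r<\infty$, then $X$ is balanced and the limit is the stationary energy solution of $\mathrm{SBE}(X,R+\frac{4r}\pi\fq)$.
\item[(b)] If $r=\infty$, then $Y$ is balanced and the limit is the stationary energy solution of $\mathrm{SBE}(Y,R|_Y)$. For $z\in X$ orthogonal to $Y$ and $t>0$,
\begin{equation}\label{eq:rate}
\E\Big[\Big(\int_0^t\langle z,\tr J_Nu^N_s\rangle_a\,ds\Big)^2\Big]\lesssim\frac1{\varepsilon_N^2\log N}.
\end{equation}
\end{itemize}
\end{theorem}

The two assertions about balance follow at once from \eqref{eq:compat}. We now specialise to the scalar Neumann and Robin problems. There the only $\beta$ which does not couple the two endpoints is
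\begin{equation}\label{eq:localbeta}
\beta(x,y,z)=\tfrac b3\,(x_+y_+z_+-x_-y_-z_-).
\end{equation}
For $b=1$, an integration by parts turns $b_N$ into the nonlinearity of \eqref{eq:gpp}. Since $\fq(z,z)=\frac{b^2}9|z|^2$, we obtain the following.

\begin{corollary}\label{cor:neumann}
Let $d=1$, $a=1$, $\Gamma(x,y,z)=bxyz$ with $b\ne0$, and $X=\R^2$. For all $c\ge 0$ and $R\ge0$ there is no stationary weak solution. With the boundary term \eqref{eq:localbeta}, the spectral and the lattice approximations converge to the Dirichlet solution $\mathrm{SBE}(\{0\},0)$. If $b$ is replaced by $b/\sqrt{\log N}$, they converge to the solution of the linear equation with Robin form $R(z,z)+\frac{4b^2}{9\pi}|z|^2$.
\end{corollary}

\begin{remark}
Here are two further applications, with $a$ the identity and $c=0$.
\begin{itemize}
\item[1.] \emph{A slow bond.} Take $d=1$, $b\neq0$, $X=\R^2$ and $R(z,z)=\alpha(z_+-z_-)^2$ with $\alpha\ge0$. This is the circle with the Robin or Neumann condition of a slow bond, as in \cite{FGS16}. By Theorem \ref{thm:class} there is no stationary weak solution. Now choose
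\[
\beta(x,x,z)=\tfrac b3(x_+^2+x_+x_-+x_-^2)(z_+-z_-).
\]
The lattice model is then the Sasamoto--Spohn ring in which the symmetric dynamics of one bond is slowed by the factor $\alpha/N$. Here $Y=\{z_-=z_+\}$, so the limit is the periodic SBE. The defect disappears even when $\alpha=0$.
\item[2.] \emph{Networks.} Consider a graph with $d$ oriented edges of unit length, with Burgers coefficient $b_e$ on the edge $e$. Other lengths are covered by rescaling, with a diagonal $a$. Let $X$ express continuity at the vertices and let $R=0$, which is the Kirchhoff condition. Then $\Gamma^\partial(z)=\sum_v\kappa_vz_v^3$, where $\kappa_v$ is the sum of $b_e$ over the edges entering $v$ minus the sum over those leaving $v$. So the equation is solvable exactly when all $\kappa_v$ vanish. With $\beta(x,y,z)=\frac13\sum_v\kappa_vx_vy_vz_v$, the approximations keep the Kirchhoff condition where $\kappa_v=0$ and acquire a Dirichlet condition at every other vertex. Imbalances $\kappa_v/\sqrt{\log N}$ lead to the nonlinear equation with $R(z,z)=\sum_v\frac{4\kappa_v^2}{9\pi\deg(v)^2}z_v^2$.
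\end{itemize}
\end{remark}

The proof of Theorem \ref{thm:conv} has the usual three steps: characterization of the limit points, tightness and uniqueness. Its special case $\beta=0$, $\varepsilon_N=1$, $\Gamma_N=\Gamma$ gives the existence statement of Theorem \ref{thm:unique}.

\section{Existence and characterization of limit points}\label{sec:limit}

Tightness of $(u^N)$ is proved in Subsection \ref{sec:tight}. Until then, $u$ denotes the limit in law along a subsequence, which we do not relabel.

\subsection{Characterization of limit points}

Let $\Pi_N$ be the orthogonal projection of $H$ onto $H_N$. By \eqref{eq:approx}, it converges strongly to the identity. Since $u_t^N$ has the law of $\Pi_N\eta$, the limit $u_t$ has law $\mu$. This is condition i) of Definition \ref{def:energy}.

\subsubsection{The generator}
Let $\cP_N\subset L^2(\mu)$ be the space of polynomials in the variables $\eta_k=\eta(e_k)$. Let $D_k=\partial/\partial\eta_k$, with adjoint $D_k^*=\eta_k-D_k$. Then
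\[
\eta_k\eta_l-\delta_{kl}=D_k^*D_l^*+D_k^*D_l+D_l^*D_k+D_kD_l .
\]
By \eqref{eq:cyclic}, $\sum b_{klm}D_kD_lD_m=0$ and $2\sum b_{klm}D_k^*D_lD_m=-\sum b_{lmk}D_k^*D_lD_m$. Hence the nonlinear part of the generator of \eqref{eq:sde} is $\sum b_{klm}D_k^*D_l^*D_m$ minus its adjoint.

To separate the bulk from the boundary, put $\tau_k=\tr J_Ne_k$ and $\beta^i_{kl}=\beta(\tau_k,\tau_l,\zeta_i)$, and define
\[
S_N=-\sum_k\lambda_kD_k^*D_k,\qquad
T_i=\sum_k\langle\tau_k,\zeta_i\rangle_aD_k,\qquad
K_i=\sum_{k,l}\beta^i_{kl}D_kD_l .
\]
Define also $B_N$ on $\cP_N$ by
\[
\langle B_NF,G\rangle_\mu=-\E_\mu\int_0^1\Gamma_N\big((J_N^{\otimes2}D^2G)(x,x),\partial_x(J_NDF)(x)\big)\,dx .
\]
The generator of $u^N$ is
\begin{equation}\label{eq:LN}
L_N=S_N+(B_N-B_N^*)+\varepsilon_N\sum_i(K_i^*T_i-T_i^*K_i).
\end{equation}
The function $T_i^*1$ is the boundary value in the direction $\zeta_i$, and $K_i^*1$ is the nonlinear boundary drift in that direction. On $\cP_N$ we use the mutually dual norms
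\[
\|F\|_{\pm1,N}^2=\langle F,(1-S_N)^{\pm1}F\rangle_\mu .
\]

The corrector and the effective friction matrix are
\[
P_i=\sum_{k,l}\frac{\beta^i_{kl}}{1+\lambda_k+\lambda_l}D_kD_l,\qquad
Q^N_{ij}=2\sum_{k,l}\frac{\beta^i_{kl}\beta^j_{kl}}{1+\lambda_k+\lambda_l}.
\]
Lemma \ref{lem:Q} shows that
\begin{equation}\label{eq:Q}
\lim_{N\to\infty}\frac{Q^N_{ij}}{\log N}=\frac4\pi\,\fq(\zeta_i,\zeta_j).
\end{equation}
The next result, proved in Appendix \ref{app:corr}, is our main technical tool.

\begin{prop}[Boundary corrector]\label{prop:corr}
Uniformly over $F\in\cP_N$ of bounded degree,
\begin{gather}
\|T_i^*F\|_{-1,N}\lesssim\|F\|_\mu,\qquad\|K_i^*F\|_{-1,N}\lesssim\sqrt{\log N}\,\|F\|_\mu,\label{eq:TK}\\
\|(B_N-B_N^*)F\|_{-1,N}\lesssim\|F\|_{1,N},\label{eq:BN}\\
\|P_i^*F\|_\mu\lesssim\|F\|_\mu,\qquad\|P_i^*F\|_{1,N}\lesssim\sqrt{\log N}\,\|F\|_{1,N}.\label{eq:P}
\end{gather}
Moreover,
\begin{equation}\label{eq:corr}
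L_NP_i^*F=-K_i^*F-\varepsilon_N\sum_jQ^N_{ij}\,T_j^*F+(B_N-B_N^*)P_i^*F+\rho ,
\end{equation}
where $\|\rho\|_{-1,N}\lesssim(1+\varepsilon_N\sqrt{\log N})\|F\|_{1,N}$.
\end{prop}

\subsubsection{The energy estimate}
A sequence $F_N\in\cP_N$ is called \emph{admissible} if its degrees and the norms $\|F_N\|_{1,N}$ are bounded. We write $F_N\wto F$ if in addition $F_N\to F$ in $L^2(\mu)$. For $f_N\in\cP_N$ of bounded degree and $f\in\cH_X^{-1}$, we write $f_N\dto f$ if
\[
\langle f_N,G_N\rangle_\mu\to\langle f,G\rangle\quad\text{whenever $G_N\wto G$ along a subsequence.}
\]
This makes sense because $G\in\cH^1_X$, by Lemma \ref{lem:compact}.

\begin{lemma}\label{lem:pass}
The process $u$ satisfies condition ii) of Definition \ref{def:energy} with the norm $\|\cdot\|_{-1,X}$, whether or not $X$ is balanced. If $F_N\wto F$ and $f_N\dto f$, then
\[
\Big(u^N,\ F_N(u^N_t),\ \int_0^tf_N(u_s^N)\,ds\Big)\longrightarrow\big(u,\ F(u_t),\ I_t(f)\big)
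\]
in law, jointly for finitely many times. The last two coordinates are bounded in $L^2$.
\end{lemma}

\begin{proof}
We first claim that $f_N\dto f$ implies
\begin{equation}\label{eq:limsup}
\limsup_N\|f_N\|_{-1,N}\le C\|f\|_{-1,X},
\end{equation}
where $C$ depends only on $a$. For $f_N\neq0$ let $G_N=(1-S_N)^{-1}f_N/\|f_N\|_{-1,N}$. This sequence is admissible, with $\|G_N\|_{1,N}=1$ and $\langle f_N,G_N\rangle_\mu=\|f_N\|_{-1,N}$. By Lemma \ref{lem:compact}, every subsequence has a further subsequence along which $G_N\wto G$ with $\|G\|_1\le C$. This proves \eqref{eq:limsup}.

Let $g$ be a polynomial in finitely many sine coefficients of $\eta$. Such functions are continuous on $\cW$, and they are dense in $L^2(\mu)$ and in $\cH^{-1}_X$. The function $g_N=g(\Pi_N\cdot)$ belongs to $\cP_N$, satisfies $g_N(u^N_t)=g(u^N_t)$, and converges to $g$ in $L^2(\mu)$. In particular $g_N\dto g$. Lemma \ref{lem:ito}, \eqref{eq:limsup} and Fatou's lemma give condition ii) for $g$, with a constant independent of the degree. By density it holds on $L^2(\mu)$.

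Finally, $F_N(u_t^N)-g(u_t^N)$ has $L^2$ norm $\|F-g\|_\mu+o(1)$. By \eqref{eq:limsup} applied to $f_N-g_N$, the integral $\int_0^t(f_N-g)(u_s^N)ds$ has $L^2$ norm at most $C_t\|f-g\|_{-1,X}+o(1)$. Both coordinates are thus approximated in $L^2$, uniformly for large $N$, by continuous functionals of $u^N$. The same functionals of $u$ approximate $F(u_t)$ and $I_t(f)$, and the convergence follows.
\end{proof}

We shall apply the lemma to the following sequences. For $F=\Phi(\eta(\varphi_1),\dots,\eta(\varphi_n))\in\cP_X$ set
\begin{equation}\label{eq:FN}
F_N=\Phi(\eta(\pi_N\varphi_1),\dots,\eta(\pi_N\varphi_n)).
\end{equation}
Write $\cT_iF=\langle\zeta_i,\tr DF\rangle_a$, and let $\cT_i^*F\in\cH^{-1}_X$ be the functional $G\mapsto\sum_n\langle F,\cT_iG^{(n)}\rangle_\mu$, a finite sum. Since $J_N\pi_N\varphi\to\varphi$ in $H^1$, we have $F_N\wto F$ and $J_NDF_N\to DF$ in $L^2(\mu;H^1)$. Also $T_iF_N\wto\cT_iF$, and $K_iF_N$ is admissible. Lemma \ref{lem:compact} then gives
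\begin{equation}\label{eq:limits}
S_NF_N\dto-\cE(F,\cdot),\qquad T_j^*F_N\dto\cT_j^*F,\qquad T_j^*T_iF_N\dto\cT_j^*\cT_iF .
\end{equation}
For \emph{any} sequence $\widehat F_N\wto F$, the same lemma gives
\begin{equation}\label{eq:limitB}
(B_N-B_N^*)\widehat F_N\dto\cB(F,\cdot)-\cB(\cdot,F).
\end{equation}

\subsubsection{The boundary condition when $r=\infty$}
Choose the basis so that $\zeta_1,\dots,\zeta_\ell$ span the orthogonal complement of $Y$ in $X$ and the other vectors span $Y$. Then $K_j=0$ and $Q^N_{ij}=0$ for $j>\ell$.

\begin{lemma}[Replacement lemma]\label{lem:repl}
If $(F_N)$ is admissible and $j\le\ell$, then
\[
\E\Big[\Big(\int_0^tT_j^*F_N(u^N_s)\,ds\Big)^2\Big]\lesssim\frac1{\varepsilon_N^2\log N}.
\]
\end{lemma}

\begin{proof}
By Dynkin's formula, Lemma \ref{lem:ito} and \eqref{eq:P}, the time integral of $L_NP_i^*F_N$ has $L^2$ norm $O(\sqrt{\log N})$. By Proposition \ref{prop:corr}, the first, third and fourth terms on the right of \eqref{eq:corr} are $O(\sqrt{\log N})$ in $\|\cdot\|_{-1,N}$. By Lemma \ref{lem:ito}, their time integrals obey the same bound in $L^2$. Therefore
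\[
\Big\|\varepsilon_N\sum_{j\le\ell}Q_{ij}^N\int_0^tT_j^*F_N(u_s^N)\,ds\Big\|_{L^2}\lesssim\sqrt{\log N},\qquad i\le\ell .
\]
By \eqref{eq:Q}, for large $N$ the matrix $(Q^N_{ij})_{i,j\le\ell}$ has an inverse of norm $O(1/\log N)$.
\end{proof}

The choice $F_N=1$ gives \eqref{eq:rate}. For $r=\infty$, Lemmas \ref{lem:pass} and \ref{lem:repl} and \eqref{eq:limits} give
\[
I_t(\cT_j^*F)=0,\qquad F\in\cP_X,\ j\le\ell .
\]
By \eqref{eq:char}, the common kernel of these functionals $\cT_j^*F$ in $\cH_X^1$ is $\cH^1_Y$. By the Hahn--Banach theorem, their closed span is the annihilator of $\cH^1_Y$. Hence $I_t(f)$ depends only on the restriction of $f\in\cH_X^{-1}$ to $\cH^1_Y$. The infimum of $\|\cdot\|_{-1,X}$ over the functionals with a given restriction is the norm $\|\cdot\|_{-1,Y}$ of that restriction. So $u$ satisfies condition ii) of Definition \ref{def:energy} with $Y$ in place of $X$, and the two extensions of $I_t$ agree.

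\subsubsection{The martingale problem}
By Lemma \ref{lem:pass}, the Dynkin martingales considered below are bounded in $L^2$ and converge jointly with $u^N$. Their limits are then martingales in the filtration of $u$. It only remains to identify the limit of the drift.

\emph{The case $r=\infty$.} Let $F\in\cP_Y$ and take $F_N$ from \eqref{eq:FN}. By \eqref{eq:limits} and \eqref{eq:limitB},
\[
(S_N+B_N-B_N^*)F_N\dto LF .
\]
The restriction of this functional to $\cH_Y^1$ is the generator \eqref{eq:L} associated with $(Y,R|_Y)$. The remaining part of $L_NF_N$ is
\[
\varepsilon_N\sum_{j\le\ell}\big(K_j^*T_jF_N-T_j^*K_jF_N\big).
\]
The test functions in $F$ have traces in $Y$, so \eqref{eq:approx} gives $\|T_jF_N\|_\mu\lesssim N^{-1/2}$ for $j\le\ell$. By \eqref{eq:TK}, the first term tends to $0$ in $\|\cdot\|_{-1,N}$. The time integral of the second tends to $0$ in $L^2$ by Lemma \ref{lem:repl}, because $K_jF_N$ is admissible. Thus $u$ is an energy solution of $\mathrm{SBE}(Y,R|_Y)$.

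\emph{The case $r<\infty$.} Let $F\in\cP_X$. We correct $F_N$ by setting
\[
\widehat F_N=F_N+\varepsilon_N\sum_iP_i^*T_iF_N .
\]
Since $\varepsilon_N\sqrt{\log N}$ is bounded and $\varepsilon_N\to0$, \eqref{eq:P} shows that $\widehat F_N\wto F$. In $L_N\widehat F_N$, the first term of \eqref{eq:corr} cancels the term $\varepsilon_N\sum_iK_i^*T_iF_N$ of $L_NF_N$. This leaves
\[
L_N\widehat F_N=S_NF_N+(B_N-B_N^*)\widehat F_N-\varepsilon_N^2\sum_{i,j}Q^N_{ij}T_j^*T_iF_N-\varepsilon_N\sum_jT_j^*K_jF_N+\varepsilon_N\rho_N ,
\]
with $\|\rho_N\|_{-1,N}\lesssim1$. The last two terms are $O(\varepsilon_N)$ in $\|\cdot\|_{-1,N}$. By \eqref{eq:Q}, \eqref{eq:limits} and \eqref{eq:limitB},
\[
L_N\widehat F_N\dto LF-\frac{4r}\pi\sum_{i,j}\fq(\zeta_i,\zeta_j)\,\cT_j^*\cT_iF .
\]
This is \eqref{eq:L} with $R$ replaced by $R+\frac{4r}\pi\fq$. Thus $u$ is an energy solution of $\mathrm{SBE}(X,R+\frac{4r}\pi\fq)$.

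\subsection{Tightness}\label{sec:tight}

Let $\varphi\in H^1$ have zero trace and let $g=\Pi_N\varphi$, so that $u_t^N(\varphi)=u_t^N(g)$. By \eqref{eq:approx},
\[
\|g-\pi_N\varphi\|\le\|\varphi-\pi_N\varphi\|\lesssim N^{-1}\|\varphi\|_{H^1}.
\]
Together with \eqref{eq:H1}, \eqref{eq:approx} and \eqref{eq:trace}, this gives $\|J_Ng\|_{H^1}\lesssim\|\varphi\|_{H^1}$ and $|\tr J_Ng|\lesssim N^{-1/2}\|\varphi\|_{H^1}$. For $F=\eta(g)$ we have $K_iF=0$, so \eqref{eq:LN}, \eqref{eq:TK} and \eqref{eq:BN} yield
\[
\|F\|_{1,N}+\|L_NF\|_{-1,N}\lesssim\|J_Ng\|_{H^1}+\sqrt{\log N}\,|\tr J_Ng|\lesssim\|\varphi\|_{H^1}.
\]
By Lemma \ref{lem:ito}, $\|u^N_t(\varphi)-u_s^N(\varphi)\|_{L^4}\lesssim|t-s|^{1/2}\|\varphi\|_{H^1}$.

Define $\cW_0$ like $\cW$, with weights $k^{-7/2}$ instead of $k^{-4}$. Since $\sum_kk^{2-7/2}<\infty$, Minkowski's inequality gives $\E\|u_t^N-u^N_s\|_{\cW_0}^4\lesssim|t-s|^2$. Also $\E\|u_0^N\|^2_{\cW_0}\lesssim1$. The embedding $\cW_0\subset\cW$ is compact, so Kolmogorov's criterion proves tightness in $C([0,\infty),\cW)$.

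\section{Uniqueness in law}\label{sec:unique}

We begin with the resolvent equation.

\begin{lemma}\label{lem:res}
Let $\lambda>0$ and $h\in\cH^1_X$. If $\lambda\langle F,h\rangle_\mu=\langle LF,h\rangle$ for all $F\in\cP_X$, then $h=0$.
\end{lemma}

\begin{proof}
By continuity the identity holds for $F=h^{\le n}:=\sum_{m\le n}h^{(m)}$. In $\cB(h^{\le n},h)-\cB(h,h^{\le n})$ all terms cancel except one, so
\[
\lambda\|h^{\le n}\|_\mu^2+\cE(h^{\le n},h^{\le n})=\cB(h^{(n)},h^{(n+1)})\le C(n+1)\|h^{(n)}\|_1\|h^{(n+1)}\|_1
\]
by \eqref{eq:graded}. The series $\sum_n\|h^{(n)}\|_1\|h^{(n+1)}\|_1$ converges and $\sum_n(n+1)^{-1}$ does not. Hence the right-hand side tends to $0$ along a subsequence, and $h=0$.
\end{proof}

\begin{prop}\label{prop:unique}
Two stationary energy solutions of $\mathrm{SBE}(X,R)$ have the same law.
\end{prop}

\begin{proof}
The one-time marginals agree. Suppose that the joint laws at times $t_1<\dots<t_k=s$ agree. Let $w$ be a bounded measurable function of the values at these times, and let $\lambda>0$. For each of the two solutions $u$, define $h\in L^2(\mu)$ by
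\[
\langle f,h\rangle_\mu=\int_0^\infty e^{-\lambda t}\,\E[wf(u_{s+t})]\,dt
=\lambda\int_0^\infty e^{-\lambda t}\,\E\big[w\,(I_{s+t}(f)-I_s(f))\big]\,dt .
\]
By condition ii), the right-hand side is bounded by a constant times $\|f\|_{-1,X}$. So $h\in\cH_X^1$, and the last expression equals $\langle f,h\rangle$ for every $f\in\cH_X^{-1}$. Taking $f=LF$ and using condition iii), we get
\[
\langle LF,h\rangle=\lambda\langle F,h\rangle_\mu-\E[wF(u_s)],\qquad F\in\cP_X .
\]
The last term is the same for both solutions. By Lemma \ref{lem:res}, so is $h$. For bounded continuous $f$, the function $t\mapsto\E[wf(u_{s+t})]$ is continuous, hence determined by its Laplace transform. The joint laws at times $t_1,\dots,t_k,s+t$ therefore agree, and we conclude by induction.
\end{proof}

Together with Section \ref{sec:limit}, this proves Theorem \ref{thm:conv}, as well as existence and uniqueness in Theorem \ref{thm:unique}.

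\section{Classification of the boundary conditions}\label{sec:class}

\subsection{Existence for balanced $X$}

We show that the energy solution $u$ of $\mathrm{SBE}(X,R)$ is a weak solution. This completes the proof of Theorem \ref{thm:unique} and proves one half of Theorem \ref{thm:class}.

For $k\in H^1((0,1)^2)$ we have
\begin{equation}\label{eq:diag}
\int_0^1\big|k(x,x)-\langle k,\iota_\delta^x\otimes\iota^x_\delta\rangle\big|^2dx\lesssim\delta\,\|\nabla k\|^2 .
\end{equation}
To see this, cut $[0,1]$ into intervals $\Lambda$ with length in $[\delta,2\delta)$, and let $\Lambda'$ be the $\delta$-neighbourhood of $\Lambda$ in $[0,1]$. By the rescaled form of \eqref{eq:trace} and the Cauchy--Schwarz inequality, the integral over $\Lambda$ is at most a constant times $\delta^{-1}\|k\|^2+\delta\|\nabla k\|^2$, with norms over $\Lambda'\times\Lambda'$. We may subtract from $k$ its mean on this square. The Poincar\'e inequality and a sum over $\Lambda$ then give \eqref{eq:diag}.

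For $\psi\in H$ define $q_\psi\in\cH_X^{-1}$ by $\langle q_\psi,G\rangle=\int_0^1\Gamma(D^2_{x,x}G^{(2)},\psi(x))dx$. Applying \eqref{eq:diag} to $k=D^2G^{(2)}$ gives
\[
\|q_\psi-q_{\delta,\psi}\|^2_{-1,X}\lesssim\delta\|\psi\|^2 .
\]
So condition ii) of Definition \ref{def:weak} holds with $\cQ_t(\psi)=I_t(q_\psi)$.

For $\varphi$ as in condition iii), \eqref{eq:L} and an integration by parts give
\[
L\eta(\varphi)=\eta(a\varphi''-c\varphi)-q_{\varphi'}+f_{\tr\varphi},\qquad\text{where }\langle f_z,G\rangle=-R(z,\tr DG^{(1)}).
\]
Set $\cA_t(z)=I_t(f_z)$. For every $g\in L^2(\mu)$ we have $\|I_t(f_z)\|_{L^2}\le t\|g\|_\mu+C\sqrt t\,\|f_z-g\|_{-1,X}$. By density, $\E[\cA_t(z)^2]=o(t)$.

The process $M(\varphi)$ is the martingale of Definition \ref{def:energy} for $F=\eta(\varphi)$. Realise $u$ as the limit of the approximations with $\beta=0$. By Lemma \ref{lem:pass}, $M(\varphi)$ is the limit in finite-dimensional distributions of the Dynkin martingales of $\eta(\pi_N\varphi)$. These are Brownian motions with variance $2\fa(J_N\pi_N\varphi)\to2\fa(\varphi)$. Hence $M(\varphi)$ has a continuous version with quadratic variation $2t\,\fa(\varphi)$.

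\begin{remark}
The same argument applies to every smooth $\varphi$ with zero trace. By Proposition \ref{prop:inv}, it also applies to the reversed process, with $-\Gamma$ in place of $\Gamma$. For $d=1$, $c=0$ and $X=\{0\}$, these are the properties which characterise the Dirichlet solution in \cite[Theorem 3.3]{GPS20}. So for $c=0$ the Dirichlet limit in Corollary \ref{cor:neumann} is the process obtained there from the exclusion process with reservoirs.
\end{remark}

\subsection{Non-existence for unbalanced $X$}

Let $u$ be a stationary weak solution and let $z\in X$. We must show that $\Gamma^\partial(z)=0$. We observe a boundary layer of width $\varepsilon$ during a time $\varepsilon^2$. The flux $\Gamma^\partial(z)$ skews the law of the normalised mass in this layer by an amount of order $\sqrt\varepsilon$, and the boundary drift is too small to compensate.

Fix a smooth function $\chi$ on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\varepsilon<\frac14$ and $\kappa\in(0,1)$ let
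\[
\varphi(x)=z_-\chi\Big(\frac x\varepsilon\Big)+z_+\chi\Big(\frac{1-x}\varepsilon\Big),\qquad\psi=a\varphi''-c\varphi,\qquad\delta=\kappa\varepsilon,\qquad\theta=\varepsilon^{-1/2}.
\]
Then $\tr\varphi=z$, and $\sigma^2:=\theta^2\|\varphi\|^2$ does not depend on $\varepsilon$. Write $q=q_{\delta,\varphi'}$. With constants independent of $\varepsilon$ and $\kappa$,
\begin{equation}\label{eq:sizes}
\|\varphi'\|^2+\fa(\varphi)\lesssim\varepsilon^{-1},\qquad\|\psi\|\lesssim\varepsilon^{-3/2},\qquad\|q\|_\mu\lesssim\delta^{-1}\|\varphi'\|_{L^1}\lesssim(\kappa\varepsilon)^{-1}.
\end{equation}

We compare $U_t=u_t(\varphi)$ with the continuous semimartingale
\[
\widetilde U_t=u_0(\varphi)+\int_0^t\big(u_s(\psi)-q(u_s)\big)\,ds+M_t(\varphi).
\]
Their difference is $U_t-\widetilde U_t=\cA_t(z)-\cQ_t(\varphi')+\int_0^tq(u_s)ds$. By conditions ii) and iii),
\begin{equation}\label{eq:close}
\sup_{t\le\varepsilon^2}\|\theta U_t-\theta\widetilde U_t\|_{L^2}\le\omega\sqrt\varepsilon,\qquad
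\omega:=\varepsilon^{-1}\sup_{t\le\varepsilon^2}\|\cA_t(z)\|_{L^2}+C\sqrt\kappa ,
\end{equation}
and $\omega\to C\sqrt\kappa$ as $\varepsilon\to0$.

Since $U_t$ is a centred Gaussian variable, $\E\sin(\theta U_t)=0$ for all $t$. It\^o's formula gives
\[
\E\sin(\theta\widetilde U_{\varepsilon^2})=\int_0^{\varepsilon^2}\E\Big[\theta\cos(\theta\widetilde U_s)\big(u_s(\psi)-q(u_s)\big)-\theta^2\fa(\varphi)\sin(\theta\widetilde U_s)\Big]ds .
\]
We replace $\widetilde U$ by $U$ on both sides. By \eqref{eq:sizes} and \eqref{eq:close}, the total error is at most a constant times
\[
\omega\sqrt\varepsilon\,\Big(1+\varepsilon^2\big(\theta\varepsilon^{-3/2}+\theta(\kappa\varepsilon)^{-1}+\theta^2\varepsilon^{-1}\big)\Big)\lesssim\omega\sqrt\varepsilon\,\Big(1+\frac{\sqrt\varepsilon}\kappa\Big).
\]
After this replacement every expectation is an integral against $\mu$. Those which are odd under $\eta\mapsto-\eta$ vanish, and only the term containing $q$ survives. Thus
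\begin{equation}\label{eq:balance}
\varepsilon^2\theta\,\big|\E_\mu[\cos(\theta\eta(\varphi))\,q]\big|\lesssim\omega\sqrt\varepsilon\,\Big(1+\frac{\sqrt\varepsilon}\kappa\Big).
\end{equation}

Let $\varphi_\delta(x)=\int\varphi\,\iota_\delta^x$, so that $|\varphi_\delta-\varphi|\lesssim\kappa$. Two Gaussian integrations by parts give
\[
\E_\mu[\cos(\theta\eta(\varphi))\,q]=-\theta^2e^{-\sigma^2/2}\int_0^1\Gamma(\varphi_\delta,\varphi_\delta,\varphi')\,dx
=-\theta^2e^{-\sigma^2/2}\Big(\tfrac13\Gamma^\partial(z)+O(\kappa)\Big).
\]
Since $\varepsilon^2\theta^3=\sqrt\varepsilon$, \eqref{eq:balance} becomes
\[
|\Gamma^\partial(z)|\lesssim\kappa+\omega\Big(1+\frac{\sqrt\varepsilon}\kappa\Big).
\]
Letting $\varepsilon\to0$ and then $\kappa\to0$ gives $\Gamma^\partial(z)=0$. This proves Theorem \ref{thm:class}. \qed

\appendix

\section{The Green function at the boundary}

For $z\in X$ and $\lambda>0$ let
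\[
G_N(\lambda,z)=\sum_k\frac{\langle\tau_k,z\rangle_a^2}{\lambda+\lambda_k}
=\sup_{g\in H_N}\Big\{2\langle z,\tr J_Ng\rangle_a-\lambda\|g\|^2-\fa(J_Ng)\Big\}.
\]

\begin{lemma}\label{lem:green}
Uniformly in $\lambda\ge1$,
\begin{equation}\label{eq:green}
\sum_k\frac{|\tau_k|^2}{\lambda+\lambda_k}\lesssim\lambda^{-1/2},\qquad\sum_k|\tau_k|^2\lesssim N .
\end{equation}
If $\lambda\to\infty$ and $\lambda/N^2\to0$, then $\sqrt\lambda\,G_N(\lambda,z)\to|z|_a^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:trace} and \eqref{eq:H1}, $|\tr J_Ng|^2$ is bounded by a constant times $\lambda^{-1/2}(\lambda\|g\|^2+\fa(J_Ng))$, and also by a constant times $N\|g\|^2$. By duality this gives \eqref{eq:green}.

Let $p=\sqrt\lambda$, with $1\ll p\ll N$. For $f\in V_X$,
\[
|\tr f|_a^2=\int_0^1\big((2x-1)\,f\cdot a^{1/2}f\big)'dx\le2\|f\|\,\|a^{1/2}f'\|+C\|f\|^2\le\frac{1+o(1)}p\big(\lambda\|f\|^2+\fa(f)\big).
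\]
By \eqref{eq:H1}, $\lambda\|J_Ng\|^2\le\lambda\|g\|^2+O(p/N)\,(\lambda\|g\|^2+\fa(J_Ng))$. Hence
\[
\lambda\|g\|^2+\fa(J_Ng)\ge(1-o(1))\,p\,|\tr J_Ng|_a^2
\]
uniformly in $g\in H_N$, and $p\,G_N(\lambda,z)\le|z|_a^2+o(1)$.

For the lower bound take
\[
f(x)=p^{-1}\Big((1-x)\,e^{-pxa^{-1/2}}z_-+x\,e^{-p(1-x)a^{-1/2}}z_+\Big).
\]
Then $\tr f=z/p$, $\|f\|_{H^1}^2\lesssim1/p$ and $\lambda\|f\|^2+\fa(f)=(|z|^2_a+o(1))/p$. For $g=\pi_Nf$, \eqref{eq:H2} and \eqref{eq:approx} give
\[
\|g-f\|=o(p^{-3/2}),\qquad\fa(J_Ng)\le\fa(f)+o(1/p),\qquad|\tr J_Ng-z/p|=o(1/p).
\]
Using this $g$ in the supremum gives $p\,G_N(\lambda,z)\ge|z|_a^2-o(1)$.
\end{proof}

\begin{lemma}\label{lem:Q}
The limit \eqref{eq:Q} holds.
\end{lemma}

\begin{proof}
Consider the matrix $\Theta^N_{\alpha\gamma}(t)=\sum_ke^{-t\lambda_k}\langle\tau_k,\zeta_\alpha\rangle_a\langle\tau_k,\zeta_\gamma\rangle_a$. By \eqref{eq:green} and $e^{-x}\le(1+x)^{-1}$,
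\begin{equation}\label{eq:theta}
|\Theta^N(t)|\lesssim\min(N,1+t^{-1/2}).
\end{equation}
Let $t_N\to0$ with $N^2t_N\to\infty$. For $z\in X$, the functions $s\mapsto\sqrt{t_N}\,\langle z,\Theta^N(t_Ns)z\rangle_a$ are nonnegative and nonincreasing. Their Laplace transforms are $t_N^{-1/2}G_N(\lambda/t_N,z)$. By Lemma \ref{lem:green} these converge to $\lambda^{-1/2}|z|_a^2$, the Laplace transform of $(\pi s)^{-1/2}|z|^2_a$. The continuity theorem for Laplace transforms gives convergence of the integrals over bounded intervals, and monotonicity gives pointwise convergence. Since $(t_N)$ was arbitrary, $\sqrt{\pi t}\,\Theta^N(t)$ converges to the identity matrix uniformly for $N^{-2}\log N\le t\le1/\log N$.

Writing $(1+\lambda_k+\lambda_l)^{-1}$ as the integral of an exponential, we obtain
\[
Q^N_{ij}=2\int_0^\infty e^{-t}\sum_{\alpha,\gamma,\alpha',\gamma'}\beta(\zeta_\alpha,\zeta_\gamma,\zeta_i)\,\beta(\zeta_{\alpha'},\zeta_{\gamma'},\zeta_j)\,\Theta^N_{\alpha\alpha'}(t)\,\Theta^N_{\gamma\gamma'}(t)\,dt .
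\]
The above range of $t$ contributes $(\frac2\pi\fq(\zeta_i,\zeta_j)+o(1))\,2\log N$. By \eqref{eq:theta}, the rest contributes $O(1+\log\log N)$.
\end{proof}

\section{Gaussian analysis and estimates}

\begin{lemma}[Variance estimate]\label{lem:ito}
Let $F,f\in\cP_N$, $p\ge2$ and $0\le t-s\le1$. Let $M^F$ be the Dynkin martingale of $F(u^N)$. Then
\[
\|M_t^F-M^F_s\|_{L^p}\lesssim\sqrt{t-s}\,\|F\|_{1,N},\qquad
\Big\|\int_s^tf(u^N_{s'})\,ds'\Big\|_{L^p}\lesssim\sqrt{t-s}\,\|f\|_{-1,N}.
\]
For $p=2$ the constants do not depend on the degree.
\end{lemma}

\begin{proof}
The quadratic variation of $M^F$ has density $2\sum_k\lambda_k(D_kF)^2$, whose $\mu$-mean is at most $2\|F\|^2_{1,N}$. This proves the first bound for $p=2$. For $p>2$ we also use the Burkholder--Davis--Gundy inequality and the equivalence of moments of Gaussian polynomials of bounded degree.

For the second bound, which is that of \cite{GJ13}, let $F=(1-S_N)^{-1}f$. Add the Dynkin formulas on $[s,t]$ for the process and for its time reversal. By Proposition \ref{prop:inv} the antisymmetric parts cancel, so $-2\int_s^tS_NF(u^N_{s'})ds'$ is the sum of a forward and a backward martingale increment. Both obey the first bound. Finally $f=F-S_NF$, the time integral of $F$ is bounded by stationarity, and $\|F\|_{1,N}=\|f\|_{-1,N}$.
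\end{proof}

\begin{lemma}[Compactness]\label{lem:compact}
Every admissible sequence has a subsequence which converges in $L^2(\mu)$. If $F_N\wto F$, then $F\in\cH_X^1$, $J_NDF_N\to DF$ weakly in $L^2(\mu;V_X)$, and
\[
\|F\|_1\le C\liminf_N\|F_N\|_{1,N},
\]
where $C$ depends only on $a$. If also $G_N\wto G$, then $\langle B_NF_N,G_N\rangle_\mu\to\cB(F,G)$.
\end{lemma}

\begin{proof}
It suffices to treat a fixed chaos $n\ge1$. Let $k_N\in H_N^{\otimes n}$ be the symmetric kernel of $F_N$, and let $k_N^j$ be obtained from it by applying $J_N$ in the first $j$ variables. The operators $J_N$ are uniformly bounded in $L^2$. By admissibility and symmetry, $k_N^j$ and its derivatives in the first $j$ variables are therefore bounded in $L^2$. By \eqref{eq:H1}, used in one variable at a time, $\|k_N^j-k_N\|\lesssim N^{-1}$.

The sequence $k_N^n$ is bounded in $H^1((0,1)^n)$, so Rellich's theorem gives the first claim. Suppose now that $k_N\to k$ in $L^2$. The sequence $k_N^1$ is bounded in $V_X\otimes H^{\otimes(n-1)}$, so it converges weakly to $k$ in that space. With \eqref{eq:char} and weak lower semicontinuity, this proves the claims about $F$.

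For $n\ge2$, the difference $k_N^2-k$ tends to $0$ in $L^2$ and has a bounded derivative in the first variable. By \eqref{eq:trace}, its restriction to $\{x_1=x_2\}$ tends to $0$ in $L^2$. Applied to $G_N$, this shows that $(J_N^{\otimes2}D^2G_N)(x,x)\to D^2_{x,x}G$ strongly in $L^2(\mu\otimes dx)$. Since $\partial_xJ_NDF_N\to\partial_xDF$ weakly and $\Gamma_N\to\Gamma$, the last claim follows.
\end{proof}

\section{The boundary corrector}\label{app:corr}

\begin{proof}[Proof of Proposition \ref{prop:corr}]
All polynomials below have bounded degree. On such polynomials, a sum of products of the $D_k$, or of the $D_k^*$, is bounded in $\|\cdot\|_\mu$ by a constant times the $\ell^2$ norm of its coefficients.

\smallskip
\emph{Step 1: the operators $T_i$, $K_i$ and $B_N$.} By the Cauchy--Schwarz inequality, \eqref{eq:green} and \eqref{eq:Q},
\begin{equation}\label{eq:dual}
\begin{split}
\|T_iG\|_\mu^2&\lesssim\sum_k\frac{|\tau_k|^2}{1+\lambda_k}\ \sum_k(1+\lambda_k)\|D_kG\|_\mu^2\lesssim\|G\|_{1,N}^2,\\
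\|K_iG\|_\mu^2&\le\tfrac12Q^N_{ii}\sum_{k,l}(1+\lambda_k+\lambda_l)\|D_kD_lG\|^2_\mu\lesssim\log N\,\|G\|_{1,N}^2 .
\end{split}
\end{equation}
Duality gives \eqref{eq:TK}. Applying \eqref{eq:trace} to $J_N^{\otimes2}D^2G$ gives $|\langle B_NF,G\rangle_\mu|\lesssim\|F\|_{1,N}\|G\|_{1,N}$, which proves \eqref{eq:BN}.

\smallskip
\emph{Step 2: the symmetric part.} We have $|\beta^i_{kl}|\lesssim|\tau_k||\tau_l|$ and $(1+\lambda_k+\lambda_l)^2\ge(1+\lambda_k)(1+\lambda_l)$. By \eqref{eq:green}, the coefficients of $P_i$ are bounded in $\ell^2$. So $P_i$ and $P_i^*$ are bounded for $\|\cdot\|_\mu$. Since $P_i$ commutes with every $D_k$, it is bounded for $\|\cdot\|_{1,N}$. By duality, $P_i^*$ is bounded for $\|\cdot\|_{-1,N}$.

From $S_ND_k^*=D_k^*(S_N-\lambda_k)$ we get
\[
(1-S_N)P_i^*=K_i^*-P_i^*S_N .
\]
Recall that $\|P_i^*F\|_{1,N}=\|(1-S_N)P_i^*F\|_{-1,N}$ and $\|S_NF\|_{-1,N}\le\|F\|_{1,N}$. This identity and \eqref{eq:TK} thus prove \eqref{eq:P}, and also
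\begin{equation}\label{eq:symm}
\|S_NP_i^*F+K_i^*F\|_{-1,N}=\|P_i^*F+P_i^*S_NF\|_{-1,N}\lesssim\|F\|_{1,N}.
\end{equation}

\smallskip
\emph{Step 3: the boundary part.} The relation $[D_k,D_l^*]=\delta_{kl}$ gives
\begin{equation}\label{eq:comm}
T_\alpha P_i^*=P_i^*T_\alpha+2Z_{\alpha i},\qquad
Z_{\alpha i}=\sum_lw_l^{\alpha i}D_l^*,\qquad
w_l^{\alpha i}=\sum_k\frac{\langle\tau_k,\zeta_\alpha\rangle_a\,\beta^i_{kl}}{1+\lambda_k+\lambda_l}.
\end{equation}
By \eqref{eq:green} with $\lambda=1+\lambda_l$, we have $|w_l^{\alpha i}|\lesssim|\tau_l|(1+\lambda_l)^{-1/2}$. By \eqref{eq:green} with $\lambda=1$, these coefficients are bounded in $\ell^2$. So $Z_{\alpha i}$ is bounded for $\|\cdot\|_\mu$, and \eqref{eq:dual} gives $\|T_jP_i^*F\|_\mu\lesssim\|F\|_{1,N}$, without a logarithm. By \eqref{eq:TK},
\begin{equation}\label{eq:up}
\|K_j^*T_jP_i^*F\|_{-1,N}\lesssim\sqrt{\log N}\,\|F\|_{1,N}.
\end{equation}

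Next, $K_j=\sum_{\alpha,\gamma}\beta(\zeta_\alpha,\zeta_\gamma,\zeta_j)T_\alpha T_\gamma$. The commutator $[T_\gamma,Z_{\alpha i}]$ is the scalar $\sum_l\langle\tau_l,\zeta_\gamma\rangle_aw_l^{\alpha i}$. Using \eqref{eq:comm} twice, we find
\[
K_jP_i^*=Q^N_{ij}+P_i^*K_j+4\sum_{\alpha,\gamma}\beta(\zeta_\alpha,\zeta_\gamma,\zeta_j)\,Z_{\gamma i}T_\alpha .
\]
By \eqref{eq:dual} and \eqref{eq:TK}, it follows that
\begin{equation}\label{eq:down}
\|T_j^*K_jP_i^*F-Q_{ij}^NT_j^*F\|_{-1,N}\lesssim\sqrt{\log N}\,\|F\|_{1,N}.
\end{equation}
Inserting \eqref{eq:symm}, \eqref{eq:up} and \eqref{eq:down} into \eqref{eq:LN} gives \eqref{eq:corr}.
\end{proof}

\begin{thebibliography}{BDGS25}

\bibitem[BDGS25]{BDGS25} C. Bernardin, A. Djurdjevac, P. Gon\c calves, L. Schnee. Derivation of stochastic Burgers on the line with a Dirichlet boundary condition at the origin. arXiv:2512.18497.

\bibitem[BGJS22]{BGJS22} C. Bernardin, P. Gon\c calves, M. Jara, S. Scotta. Equilibrium fluctuations for diffusive symmetric exclusion with long jumps and infinitely extended reservoirs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022).

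\bibitem[CGT24]{CGT24} G. Cannizzaro, M. Gubinelli, F. Toninelli. Gaussian fluctuations for the stochastic Burgers equation in dimension $d\ge2$. \emph{Comm. Math. Phys.} 405 (2024).

\bibitem[CS18]{CS18} I. Corwin, H. Shen. Open ASEP in the weakly asymmetric regime. \emph{Comm. Pure Appl. Math.} 71 (2018).

\bibitem[FGS16]{FGS16} T. Franco, P. Gon\c calves, M. Simon. Crossover to the stochastic Burgers equation for the WASEP with a slow bond. \emph{Comm. Math. Phys.} 346 (2016).

\bibitem[GH19]{GH19} M. Gerencs\'er, M. Hairer. Singular SPDEs in domains with boundaries. \emph{Probab. Theory Related Fields} 173 (2019).

\bibitem[GH22]{GH22} M. Gerencs\'er, M. Hairer. Boundary renormalisation of SPDEs. \emph{Comm. Partial Differential Equations} 47 (2022).

\bibitem[GIP15]{GIP15} M. Gubinelli, P. Imkeller, N. Perkowski. Paracontrolled distributions and singular PDEs. \emph{Forum Math. Pi} 3 (2015).

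\bibitem[GJ13]{GJ13} M. Gubinelli, M. Jara. Regularization by noise and stochastic Burgers equations. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013).

\bibitem[GJ14]{GJ14} P. Gon\c calves, M. Jara. Nonlinear fluctuations of weakly asymmetric interacting particle systems. \emph{Arch. Ration. Mech. Anal.} 212 (2014).

\bibitem[GP18]{GP18} M. Gubinelli, N. Perkowski. Energy solutions of KPZ are unique. \emph{J. Amer. Math. Soc.} 31 (2018).

\bibitem[GP20]{GP20} M. Gubinelli, N. Perkowski. The infinitesimal generator of the stochastic Burgers equation. \emph{Probab. Theory Related Fields} 178 (2020).

\bibitem[GPP24]{GPP24} L. Gr\"afner, N. Perkowski, S. Popat. Energy solutions of singular SPDEs on Hilbert spaces with applications to domains with boundary conditions. arXiv:2411.07680.

\bibitem[GPS20]{GPS20} P. Gon\c calves, N. Perkowski, M. Simon. Derivation of the stochastic Burgers equation with Dirichlet boundary conditions from the WASEP. \emph{Ann. H. Lebesgue} 3 (2020). arXiv:1710.11011.

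\bibitem[H14]{H14} M. Hairer. A theory of regularity structures. \emph{Invent. Math.} 198 (2014).

\bibitem[KLO12]{KLO12} T. Komorowski, C. Landim, S. Olla. \emph{Fluctuations in Markov Processes}. Springer, 2012.

\bibitem[KPZ86]{KPZ86} M. Kardar, G. Parisi, Y.-C. Zhang. Dynamic scaling of growing interfaces. \emph{Phys. Rev. Lett.} 56 (1986).

\bibitem[LQSY04]{LQSY04} C. Landim, J. Quastel, M. Salmhofer, H.-T. Yau. Superdiffusivity of asymmetric exclusion process in dimensions one and two. \emph{Comm. Math. Phys.} 244 (2004).

\bibitem[SS09]{SS09} T. Sasamoto, H. Spohn. Superdiffusivity of the 1D lattice Kardar--Parisi--Zhang equation. \emph{J. Stat. Phys.} 137 (2009).

\bibitem[Y26]{Y26} K. Yang. Half-space KPZ equation from a class of nonlinear SPDEs. arXiv:2609.40352.

\end{thebibliography}

\end{document}
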